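# A strong call-by-need calculus with strictness marks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balabonski, Lanco and Melquiond asked whether a simple criterion could detect more needed redexes than their strong call-by-need calculus $\lambda_{\mathsf{sn}}$, and so allow shorter reductions. We give such a criterion, computable in cubic time. The resulting calculus contains $\lambda_{\mathsf{sn}}$ and contracts only needed redexes. If the standard strong call-by-need strategy normalizes a term in $N$ steps, then every reduction of our calculus does so in at most $N$ steps.

A restriction of the calculus has the diamond property, never gets stuck, and is never longer than the minimal restriction of $\lambda_{\mathsf{sn}}$. On a decidable class of higher-order programs, it is shortest among all reductions of the unconstrained host calculus. On one family of terms it takes $10n+5$ steps, while every normalization in $\lambda_{\mathsf{sn}}$ takes $5(2^{n+1}-1)$. We also prove two limits: no reduction of the host calculus is shorter than $\log_2(N+1)$, and no decidable restriction of $\lambda_{\mathsf{sn}}$ is both complete and minimal on all terms.

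## 1. Introduction

Call-by-need [Wad71] delays the evaluation of an argument until its value is demanded, and then shares that value. The sharing stops at abstractions: a function is copied at each call, together with the redexes in its body. Strong reduction makes it possible to contract these redexes once, before the copies are made. The difficulty is to know that they will be needed.

The strong call-by-need strategy of [BBBK17] computes full normal forms, but does not reduce a function before copying it. The calculus $\lambda_{\mathsf{sn}}$ of Balabonski, Lanco and Melquiond [BLM23] does. It contracts only needed redexes, and all its reductions terminate on terms that have a normal form. Its restriction $\lambda_{\mathsf{sn+}}$ has the diamond property, and its normalizing reductions are minimal within $\lambda_{\mathsf{sn}}$. Later work on strong call-by-need has mostly concerned efficient machines [BCD22, CL25], and Courant and Leroy observe that the approach of [BLM23] can still use fewer $\beta$-steps than theirs.

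However, $\lambda_{\mathsf{sn}}$ never enters the argument of an unknown function. In $(\lambda x.\,x\,(x\,a))\,(\lambda y.\,y\,r)$, it must copy the redex $r$ before contracting it. The conclusion of [BLM23] asks whether another simple criterion would recognize more needed redexes and lead to shorter reductions. This paper answers positively and determines how large the gain can be. We keep the terms, rules and step count of [BLM23]. Section 2 recalls them, and Section 3 restates $\lambda_{\mathsf{sn}}$ as a reachability condition.

Section 4 defines our calculus $\lambda_{\mathsf{st}}$. An application is *marked* when every function that may reach it is known to use its parameter, and reduction may enter the argument of a marked application. Soundness, completeness and neededness all extend to $\lambda_{\mathsf{st}}$. Completeness becomes quantitative: the length $N$ of the standard strategy bounds every needed reduction (Theorem 4.7). In the other direction, no reduction to normal form is shorter than $\log_2(N+1)$ (Theorem 4.8).

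Section 5 defines the restriction $\lambda_{\mathsf{st+}}$, which is complete and has the diamond property. On every term that $\lambda_{\mathsf{sn+}}$ normalizes, it is at least as short as every reduction of $\lambda_{\mathsf{sn}}$ (Theorem 5.5). On $\lambda I$-programs that pass no closures, it is shortest in the whole host calculus (Theorem 5.6). Its gain over $\lambda_{\mathsf{sn}}$ can be exponential (Theorem 5.7), which matches Theorem 4.8 up to a constant factor in the exponent.

Our minimality statements have hypotheses, as does the one in [BLM23]. Section 6 explains why some hypothesis is required. The calculus $\lambda_{\mathsf{sn+}}$, as printed, gets stuck on some normalizing terms, and no decidable repair is minimal on all terms.

Several ingredients are classical. Needed redexes and their decidable approximations come from [BKKS87], and type-based approaches from [Wri91, Gar94]. Evaluating strict arguments early is Mycroft's idea [Myc80]. Our marks use the standard monovariant flow analysis [Shi91, Pal95], and the proofs use residuals in the manner of [Lév80]. Theorem 4.8 is a counterpart, for strong reduction, of the linear speed-up theorems of [MS99, SGM02]. Restricting copies according to free variables is the idea of closed reduction [FMS05]. Complete laziness [Sin08] and optimal reduction [Lam90] obtain further sharing by changing the representation of terms, and we make no comparison with them.

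## 2. The host calculus $\lambda_{\mathsf c}$

Terms are given by $t ::= x \mid \lambda x.t \mid t\,t \mid t[x\backslash t]$. A term is *pure* if it has no explicit substitution. We write $L$ for a list of substitutions and $v$ for an abstraction. The two rules apply in any context:

$$(\lambda x.t)L\;u \to_{\mathsf{dB}} t[x\backslash u]L, \qquad\qquad C[x][x\backslash vL] \to_{\mathsf{lsv}} C[v][x\backslash v]L .$$

Bound variables are kept distinct by renaming. As in $\lambda_{\mathsf{sn}}$, garbage collection is omitted. The words *step* and *reduction*, without qualification, refer to these unconstrained rules.

The pure term $t^\star$ is obtained by performing all substitutions of $t$. The pure term $t^\dagger$ is obtained by turning each substitution back into a $\beta$-redex. We have $t^\dagger\to_{\mathsf{dB}}^* t$ and $t^\dagger\to_\beta^* t^\star$, and $t\to u$ implies $t^\star\to_\beta^* u^\star$. We call $t$ *normalizing* if $t^\star$ has a $\beta$-normal form. We write $I=\lambda z.z$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$.

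**Terms as graphs.** The *nodes* of a term are its applications, abstractions and variable occurrences. The root of $u[x\backslash w]$ is the root of $u$. We identify a node with the subterm it heads, so that an abstraction is inside itself. There are four kinds of edges:

- an application has a $\mathsf{fun}$ edge and an $\mathsf{arg}$ edge to the roots of its two subterms;
- an abstraction has a $\mathsf{body}$ edge to the root of its body;
- an occurrence of a variable bound by $[x\backslash u]$ has a $\mathsf{def}$ edge to the root of $u$.

A *$\mathsf{dB}$-redex* is an application $r$ whose $\mathsf{fun}$ edge leads to an abstraction $l=\lambda x.b$. Contracting it deletes $r$ and $l$, puts $b$ in the place of $r$, and gives each occurrence of $x$ a $\mathsf{def}$ edge to the argument. An *$\mathsf{lsv}$-redex* is an occurrence whose $\mathsf{def}$ edge leads to an abstraction, called its *value*. Contracting it replaces the occurrence by a copy of the value. A $\mathsf{dB}$-redex has no value.

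We write $t/r$ for the result of contracting $r$. The *descendants* of a node are the node itself, if it survives, and its copy, if one is made. The descendants of a redex are redexes, called its *residuals*. The following facts are immediate.

- **(G1)** Edges go forward in the left-to-right prefix order. So there are no cycles, and a path that leaves a subterm never returns to it.
- **(G2)** An edge entering a subterm ends at its root. The target of a $\mathsf{fun}$, $\mathsf{arg}$ or $\mathsf{body}$ edge has no other incoming edge.
- **(G3)** A step moves no surviving node into or out of a surviving abstraction. It changes such an abstraction only if the contracted redex is inside it.

A node is *live* if it is reachable from the root, and *dead* otherwise. A term is *final* if it has no live redex. A redex is *needed* if every reduction to a final term contracts one of its residuals. We write $d_{\mathsf c}(t)$ for the least length of a reduction from $t$ to a final term.

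The *live part* of a term consists of its live nodes, with their edges, their binders and their nesting inside abstractions.

**Lemma 2.1 (Dead steps).** *Contracting a dead redex does not change the live part. Omitting the dead steps from a reduction to a final term gives a reduction to a final term.*

*Proof.* If $r$ is dead, so are the sources of the edges into $r$. If $r$ is moreover a $\mathsf{dB}$-redex, everything inside its abstraction is dead, by (G2). Hence the step modifies no edge leaving a live node.

If $r$ is live, the description of contraction shows that every live node of $t/r$ descends from a live node. It also shows that the new live part depends only on $r$ and the old live part. The second claim follows by induction on the reduction. ∎

**Lemma 2.2 (Commutation).** *Let $r\ne s$ be redexes, with $r$ not inside the value of $s$. Contracting $s$ and then $r$ gives the same term and the same descendants as contracting $r$ and then the residuals of $s$.*

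*Proof.* Suppose first that $s$ is not inside the value of $r$ either. Neither step duplicates the other or changes the other's value. If the two left-hand sides share no constructor, the steps commute as usual. They can share constructors in two ways.

- Both are $\mathsf{lsv}$-redexes for the same substitution $[x\backslash vL]$. The first step moves $L$ out, and both orders give $C[v,v][x\backslash v]L$.
- The substitution $[y\backslash wL']$ of one redex belongs to the list $L$ of the other. One step replaces this member of $L$ by $[y\backslash w]L'$, and the other moves $L$ as a block. The order is irrelevant.

Suppose now that $s$ is inside the value $w$ of $r$. Contracting $s$ first turns $w$ into some $w'$, which $r$ then copies. Contracting $r$ first gives two copies of $w$, and the two residuals of $s$ turn each into $w'$. If $s$ is an $\mathsf{lsv}$-redex bound outside $w$, its list is moved out once in either order. This move commutes with $r$ as above. ∎

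A node *avoids* a set $U$ of redexes if it is not inside the value of any member of $U$. The set $U$ is *independent* if all its members avoid it. Singletons are independent. We write $U/r$ for the set of residuals of $U$ after $r$.

**Lemma 2.3 (Developments).** *Let $U$ be independent in $t$. Contracting its members in any order gives the same term $t/U$ and the same descendants. If a redex $r$ avoids $U$, then $U/r$ is independent, and:*

1. *if $r\in U$, then $t/U=(t/r)/(U/r)$;*
2. *if $r\notin U$, then $r$ is never duplicated while $U$ is contracted, and $(t/U)/r=(t/r)/(U/r)$.*

*Proof.* By (G3), a step that avoids $U$ leaves the values of $U$ unchanged. The value of each residual is thus one of these values or an exact copy of one. So descendants of nodes that avoid $U$ avoid the residual set. This proves independence and the absence of duplication.

Lemma 2.2 now allows any two adjacent steps of $U$ to be exchanged, which gives the first claim and (1). For (2), use induction on $|U|$. Pick $s\in U$, apply Lemma 2.2 to $r$ and $s$, and apply the induction hypothesis in $t/s$ to $U\setminus\{s\}$. ∎

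## 3. Strong call-by-need as reachability

The *head path* of a node follows $\mathsf{fun}$ and $\mathsf{def}$ edges as far as possible. Its last node is the *head*. We define *top* nodes and *structures* by mutual induction.

- The root is top. So are the body of a top abstraction and the argument of an application that is a structure.
- A node is a structure if its head is a free variable or a variable bound by a top abstraction.

A redex is never a structure. Neither a value nor the abstraction of a $\mathsf{dB}$-redex is top.

The *$0$-edges* are all $\mathsf{fun}$ and $\mathsf{def}$ edges, the $\mathsf{arg}$ edges of structures, and the $\mathsf{body}$ edges of top abstractions. The *$\mathsf{sn}$-edges* are the $0$-edges together with all $\mathsf{body}$ edges.

For such a class $R$ of edges, an *$R$-node* is a node reachable from the root by an $R$-path. An *$R$-redex* is a redex that is an $R$-node, and an *$R$-step* contracts one. We write $d_R(t)$ for the least length of an $R$-reduction from $t$ to a final term.

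**Proposition 3.1 (Equivalence).** *The $\mathsf{sn}$-steps are the steps of $\lambda_{\mathsf{sn}}$. The strategy of [BBBK17] performs only $0$-steps.*

*Proof.* The rules of [BLM23, §4.1] carry a flag $\mu$ and a set $\varphi$ of frozen variables from the root down to the redex. By induction on this descent, $\mu=\top$ exactly at top nodes, and the variables that may belong to $\varphi$ are those whose occurrences are structures. For the largest such $\varphi$, their set $\mathcal S_\varphi$ consists of the subterms whose root is a structure.

The rules for applications and abstractions therefore follow the $\mathsf{fun}$, $\mathsf{arg}$ and $\mathsf{body}$ $\mathsf{sn}$-edges. The rule that enters $u$ in $t[x\backslash u]$ asks for a reachable occurrence of $x$, so it follows a $\mathsf{def}$ edge. It does not freeze $x$ during this test. This makes no difference, since the first edge opened by freezing $x$ leaves an application whose head path already reaches $x$.

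Finally, as noted in [BLM23, §4.1], the strategy of [BBBK17] is contained in $\lambda_{\mathsf{sn}}$ and enters only top abstractions. ∎

**Lemma 3.2 (Monotonicity).** *After any step, descendants of top nodes are top, and descendants of structures are structures.*

*Proof.* By induction on the definition. A step deletes no top abstraction and no structure. So the edge that makes a surviving node top persists, and it is copied whenever that node is copied.

The head path of a structure contains no redex, and does not end at the parameter of a $\mathsf{dB}$-redex. It therefore persists. The head path of a copy follows the copied nodes and then rejoins the original path if it leaves the value. In both cases, the head is free or is bound by a descendant of its former binder. ∎

**Lemma 3.3 (Normal forms).** *A term without $0$-redex is final.*

*Proof.* We show that every edge leaving a $0$-node is a $0$-edge, so that all live nodes are $0$-nodes.

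A $0$-path cannot reach an abstraction by a $\mathsf{fun}$ or $\mathsf{def}$ edge, as the source of that edge would be a $0$-redex. So every abstraction that is a $0$-node is top. For the same reason, the head of an application that is a $0$-node is a variable. If this variable is bound by an abstraction, that abstraction is a $0$-node by (G2), hence top. So the application is a structure. ∎

The final terms are thus the normal forms of $\lambda_{\mathsf{sn}}$. We use the following known results.

**Theorem 3.4 ([BLM23, §4.2–4.3]).** *If $u$ is a normal form of $\lambda_{\mathsf{sn}}$, then $u^\star$ is $\beta$-normal. A pure normalizing term has no infinite reduction in $\lambda_{\mathsf{sn}}$.*

## 4. The calculus $\lambda_{\mathsf{st}}$

### 4.1. Reduction in $\lambda_{\mathsf{st}}$

A *marking* of a term is a set of its applications. Descendants inherit marks. A *strict path* uses only $\mathsf{fun}$, $\mathsf{body}$ and $\mathsf{def}$ edges, and $\mathsf{arg}$ edges of marked applications. An abstraction is *strict* if a strict path leads from it to an occurrence of its parameter. A marking is *valid* if, in every reduct, the abstraction of every marked $\mathsf{dB}$-redex is strict.

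The *$\mathsf{st}$-edges* are the $\mathsf{sn}$-edges together with the $\mathsf{arg}$ edges of marked applications. The calculus $\lambda_{\mathsf{st}}$ consists of the $\mathsf{st}$-steps on validly marked terms. It contains $\lambda_{\mathsf{sn}}$, and coincides with it for the empty marking. From now on, $R$ ranges over $0$, $\mathsf{sn}$ and $\mathsf{st}$.

**The criterion.** Let $t_0$ be the initial term. Attach a set $F(n)$ of abstractions of $t_0$ to each node $n$, and a set $F(x)$ to each variable $x$. These are the least sets such that:

- $l\in F(l)$ for each abstraction $l$;
- $F(n)=F(x)$ for each occurrence $n$ of $x$;
- $F(u)\subseteq F(x)$ for each substitution $[x\backslash u]$;
- for each application $n$ and each $\lambda x.b\in F(\mathsf{fun}(n))$, we have $F(\mathsf{arg}(n))\subseteq F(x)$ and $F(b)\subseteq F(n)$.

The *canonical marking* of $t_0$ is the greatest marking with the following property:

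> If $n$ is marked, then every abstraction in $F(\mathsf{fun}(n))$ is strict.

It exists because adding marks preserves strictness. The sets $F$ are computed in cubic time by the usual propagation. We then mark all applications and repeatedly unmark those that violate the property. There are linearly many rounds, each of quadratic cost. The marking is computed once, before reduction starts.

**Example.** In $(\lambda x.\,x\,(x\,a))\,(\lambda y.\,y\,(I\,y))$, every application is marked. So $I\,y$ can be contracted before it is copied. In $(\lambda x.\,x\,(\lambda w.a))\,(\lambda y.\,y\,\Omega)$, the set $F(y)$ contains $\lambda w.a$, which is not strict. So $y\,\Omega$ is unmarked, and $\Omega$ is not entered.

### 4.2. Soundness

Each node $n$ of a reduct of $t_0$ descends from a unique node $\bar n$ of $t_0$. The next lemma is the usual correctness of flow analysis, adapted to $\lambda_{\mathsf c}$.

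**Lemma 4.1 (Flow).** *In a reduct of $t_0$, a $\mathsf{dB}$-redex $r$ with abstraction $l$ satisfies $\bar l\in F(\mathsf{fun}(\bar r))$. An $\mathsf{lsv}$-redex $r$ with value $v$ satisfies $\bar v\in F(\bar r)$.*

*Proof.* Both claims follow from an invariant on edges $n\to m$. For a $\mathsf{def}$ edge, $F(\bar m)\subseteq F(\bar n)$. For an edge of another kind $e$, $F(\bar m)\subseteq F(e(\bar n))$.

The invariant holds in $t_0$ and passes to copied edges. An $\mathsf{lsv}$-step replaces $r$ by a copy of $v$, and $F(\bar v)\subseteq F(\bar r)$. Consider a $\mathsf{dB}$-step on $r$, with abstraction $l=\lambda x.b$ and argument $u$. Since $\bar l\in F(\mathsf{fun}(\bar r))$, we have

$$F(\bar b)\subseteq F(\mathsf{body}(\bar l))\subseteq F(\bar r),\qquad F(\bar u)\subseteq F(\mathsf{arg}(\bar r))\subseteq F(\bar x),$$

where $\bar x$ is the parameter of $\bar l$. This covers the redirected edges and the new ones. ∎

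**Lemma 4.2 (Paths).** *Let $s$ be a redex of $t$. If it is a marked $\mathsf{dB}$-redex, assume that its abstraction is strict. Let $\pi$ be a strict path or an $R$-path that starts at the root, or at an abstraction surviving $s$, and ends at a node $n\neq s$ that is not an abstraction. Then $t/s$ has a path of the same kind from its root, or from that abstraction, to a descendant of $n$.*

*Proof.* By Lemma 3.2 and the inheritance of marks, a permitted edge remains permitted at every descendant of its source. If $\pi$ does not meet $s$, it meets no deleted node, and we keep it. Otherwise there are three cases.

- $\pi$ goes from a $\mathsf{dB}$-redex $s$ to its abstraction and then to the body. Remove the two deleted nodes from $\pi$.
- $\pi$ goes from a $\mathsf{dB}$-redex $s$ to its argument. Since $s$ is not a structure, it is marked, and $\pi$ is a strict path or an $\mathsf{st}$-path. Replace this edge by a strict path from the body to an occurrence of the parameter, followed by the new $\mathsf{def}$ edge.
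- $\pi$ goes from an $\mathsf{lsv}$-redex $s$ to its value $v$. Follow the copy of $\pi$ while $\pi$ stays inside $v$, and then the rest of $\pi$. ∎

**Proposition 4.3 (Validity).** *The canonical marking is valid.*

*Proof.* We show along any reduction that descendants of strict abstractions of $t_0$ are strict. By Lemma 4.1, this property implies that the abstraction of each marked $\mathsf{dB}$-redex is strict. So Lemma 4.2 applies to the next step $s$.

A path witnessing that $l$ is strict stays inside $l$, by (G1). Hence a copy of $l$ is strict. If $l$ survives, Lemma 4.2 gives a strict path from $l$ to a descendant of an occurrence of its parameter. This descendant is inside $l$, so it is still an occurrence of that parameter. ∎

All markings are now assumed valid.

**Lemma 4.4 (Persistence).** *If $r$ is an $R$-redex and $s\ne r$ is any redex, then some residual of $r$ is an $R$-redex of $t/s$.*

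*Proof.* Apply Lemma 4.2 to an $R$-path from the root to $r$. ∎

**Theorem 4.5 (Soundness).** *Every $\mathsf{st}$-redex is needed. The normal forms of $\lambda_{\mathsf{st}}$ are the final terms. If $t$ reduces to a final term $u$, then $u^\star$ is the $\beta$-normal form of $t^\star$.*

*Proof.* By Lemma 4.4, an $\mathsf{st}$-redex keeps a live residual as long as none of its residuals is contracted. The other claims follow from Lemma 3.3 and Theorem 3.4. ∎

### 4.3. Completeness

All our bounds rest on the following lemma. It describes what happens to a reduction when one redex is contracted in advance.

**Lemma 4.6 (Projection).** *Let $s$ be a redex of $t$, and let $\rho$ be an $R$-reduction from $t$ to a final term. Assume that each step of $\rho$ avoids the current set of residuals of $s$, and that $k$ steps contract such a residual. Then there is an $R$-reduction $\rho/s$ from $t/s$ to a final term, of length $|\rho|-k$. Each of its steps contracts a residual of a redex contracted by $\rho$.*

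*Proof.* Let $t_i$ be the $i$-th term of $\rho$, let $r_i$ be the redex contracted in it, and let $U_i$ be the set of residuals of $s$ in $t_i$. By Lemma 2.3, each $U_i$ is independent. Put $t_i'=t_i/U_i$, so that $t'_0=t/s$.

If $r_i\in U_i$, then $t'_{i+1}=t'_i$. Otherwise, $r_i$ has a unique residual in $t_i'$, and contracting it gives $t'_{i+1}$. This residual is an $R$-redex by Lemma 4.4.

In the last term of $\rho$, all residuals of $s$ are dead. So the last $t_i'$ is final, by Lemma 2.1. ∎

**Theorem 4.7 (Completeness).** *Let $t$ be normalizing. All maximal $0$-reductions from $t$, including that of [BBBK17], have the same finite length $N(t)$. Every reduction from $t$ that contracts only needed redexes has length at most $N(t)$. In particular, every maximal reduction of $\lambda_{\mathsf{st}}$ reaches, in at most $N(t)$ steps, a term whose unfolding is the $\beta$-normal form of $t^\star$.*

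*Proof.* Put $N=d_0$. A value is not top, so it contains no $0$-redex. Lemma 4.6 therefore applies to every $0$-reduction to a final term and every redex $s$. When $N(t)$ is finite, it gives $N(t/s)\le N(t)$, and $N(t/s)<N(t)$ if $s$ is needed.

The number $N(t^\dagger)$ is finite by Theorem 3.4 and Lemma 3.3. Since $t^\dagger\to^*t$, so is $N(t)$. The bound on needed reductions follows. A maximal $0$-reduction is needed and ends in a final term, so its length is exactly $N(t)$. The last claim follows from Theorem 4.5. ∎

The same lemma limits what any criterion can gain, whether or not it is decidable.

**Theorem 4.8 (Lower bound).** *If $t$ is normalizing, then $d_{\mathsf c}(t)\ge\log_2(N(t)+1)$.*

*Proof.* Since $N$ vanishes on final terms, it suffices to prove $N(t)+1\le 2(N(t/s)+1)$ for every redex $s$. Let $\rho$ be a maximal $0$-reduction from $t$, and let $k$ be as in Lemma 4.6. By Theorem 4.7, $N(t/s)=N(t)-k$.

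Along $\rho$, each abstraction that is not top contains at most one residual of $s$. Indeed, a $0$-redex lies only inside top abstractions. So, by (G3) and Lemma 3.2, an abstraction that is not top after a step is an earlier such abstraction, unchanged, or an exact copy of one.

Each of the $k$ steps removes one residual of $s$. Each of the other $N(t/s)$ steps adds at most one. Hence $k\le 1+N(t/s)$, as required. ∎

### 4.4. Neededness

The neededness theorem of [BLM23] concerns the unfolded term. We recover it with their device of inserting $\Omega$.

**Lemma 4.9 (Tests by divergence).**

1. *If $r$ is a redex of $C[r]$ and $C[\Omega\,r]$ is not normalizing, then $r$ is needed.*
2. *If $C[\Omega]$ is normalizing, then $d_{\mathsf{sn}}(C[u])$ does not depend on $u$, and no $\mathsf{sn}$-reduction from $C[u]$ contracts a descendant of a node of $u$.*

*Proof.* (1) Suppose that a reduction to a final term contracts no residual of $r$. It can be replayed with $\Omega\,r'$ in the place of each residual $r'$: since $r'$ is not an abstraction, this destroys no other redex. All residuals are dead at the end, so the new reduction also reaches a final term. Thus $C[\Omega\,r]$ is normalizing.

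(2) Consider an $\mathsf{sn}$-reduct $D[\Omega,\dots,\Omega]$ of $C[\Omega]$, where $D$ has any number of holes, and another filling $D[u_1,\dots,u_p]$. In the first term, no hole is an $\mathsf{sn}$-node. Otherwise, contracting the redex on the head path of that hole forever would contradict Theorem 4.7.

Whether an $\mathsf{sn}$-node is top or a structure depends on the source of its incoming $\mathsf{body}$ or $\mathsf{arg}$ edge, on its head path, and on the binder of its head. All of these are $\mathsf{sn}$-nodes. So the two terms have the same $\mathsf{sn}$-nodes and the same $\mathsf{sn}$-redexes, all in $D$. Contracting one of them only moves or duplicates holes, and gives another such pair of terms. The $\mathsf{sn}$-reductions of $C[\Omega]$ and $C[u]$ thus correspond step by step. ∎

**Theorem 4.10 (Neededness).** *Let $t$ be normalizing. If $\lambda_{\mathsf{st}}$ can contract the $\mathsf{dB}$-redex $r$, then at least one copy of $r$ in $t^\star$ is a needed $\beta$-redex.*

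*Proof.* Write $t=C[r]$, and suppose that no copy is needed. A $\beta$-redex is needed if and only if the leftmost reduction contracts one of its residuals [BKKS87]. So the leftmost reduction of $t^\star$ contracts no residual of these copies, and hence no redex inside one. It therefore also normalizes $C[\Omega]^\star$. By Lemma 4.9(2), an $\mathsf{sn}$-reduction of $t$ to a final term contracts no residual of $r$. This contradicts Theorem 4.5. ∎

## 5. Optimal strategies

### 5.1. Settled values

A value should be copied only when no permitted work remains inside it, and none can appear later. The following definition adapts the local normal forms of [BLM23] to any class of edges.

For a value $v$, let $Z_R(v)$ be the set of nodes inside $v$ that are reachable from $v$ by $R$-paths. The value is *$R$-settled* if $Z_R(v)$ contains no redex, and every occurrence in $Z_R(v)$ of a variable free in $v$ is a structure.

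A redex is *$R$-safe* if it is a $\mathsf{dB}$-redex or if its value is $R$-settled. A *safe $R$-step* contracts an $R$-safe $R$-redex. Every $\mathsf{st}$-safe redex is $\mathsf{sn}$-safe.

The calculus $\lambda_{\mathsf{sn+}}$ restricts $\lambda_{\mathsf{sn}}$ by substituting only values in $\mathcal N_{\varphi,\emptyset,\bot}$. Write $u\in\mathcal S_X$ when the head path of $u$ reaches a variable of $X$ that is free in $u$. The sets $\mathcal N_{\varphi,\omega,\mu}$ are defined by the following rules, where unmentioned parameters are unchanged.

- $x\in\mathcal N$ if $x\in\varphi\cup\omega$.
- $\lambda x.t\in\mathcal N$ if $t\in\mathcal N$, with $x$ added to $\varphi$ when $\mu=\top$ and to $\omega$ when $\mu=\bot$.
- $t\,u\in\mathcal N$ if $t\in\mathcal N$ and either $t\in\mathcal S_\omega$, or $t\in\mathcal S_\varphi$ and $u\in\mathcal N_{\varphi,\omega,\top}$.
- $t[x\backslash u]\in\mathcal N$ if $t\in\mathcal N$. Here $x$ may be added to $\omega$ if $u\in\mathcal S_\omega$, or to $\varphi$ if $u\in\mathcal S_\varphi\cap\mathcal N_{\varphi,\omega,\bot}$.

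**Lemma 5.1 (Local normal forms).** *Every step of $\lambda_{\mathsf{sn+}}$ is a safe $\mathsf{sn}$-step.*

*Proof.* Consider a derivation of $v\in\mathcal N_{\varphi,\emptyset,\bot}$ for the substituted value. Throughout it, an abstraction has mode $\top$ exactly when it is top. Variables of $\varphi$ are structures, and variables of $\omega$ have a head bound by an abstraction that is not top.

We show by induction that, for each judgment $u\in\mathcal N_{\varphi,\omega,\mu}$, the nodes of $u$ reachable from its root by $\mathsf{sn}$-paths include no redex, and no free variable of $u$ outside $\varphi\cup\omega$. Only the subterms without an $\mathcal N$-premise need attention.

- In $t\,u$ with $t\in\mathcal S_\omega$, the application is not a structure, so $u$ is not reached.
- In $t[x\backslash u]$ with $x$ added to neither set, no occurrence of $x$ is reached, by the induction hypothesis. So $u$ is not reached.
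- In $t[x\backslash u]$ with $u\in\mathcal S_\omega$, at most the head path of $u$ is reached. It contains no redex and leads to a variable of $\omega$.

For $v$ itself, $\omega$ is empty. So $v$ is $\mathsf{sn}$-settled. ∎

**Lemma 5.2 (Stability).** *No $R$-redex is inside an $R$-settled value. After any step, the residuals of an $R$-safe redex are $R$-safe.*

*Proof.* The first claim follows from (G2). For the second, let $v$ be $R$-settled and put $Z=Z_R(v)$. The value $v'$ of a residual is a descendant of $v$.

The step deletes no node of $Z$, since $Z$ contains neither a redex nor the abstraction of a $\mathsf{dB}$-redex. It gives no new $\mathsf{def}$ edge to a variable of $Z$, since an abstraction binding such a variable is in $Z$ or is top. Hence $Z$ has an image $Z'$ in $v'$ with the same internal edges and marks. By Lemma 3.2, top nodes and structures of $Z$ remain so in $Z'$.

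The converse holds by induction on the definition of top nodes and structures. A top node of $Z'$ differs from $v'$, so it is made top by an edge whose source is in $Z'$. The head path of a structure of $Z'$ either reaches a variable free in $v'$, which was already a structure, or ends at a variable bound by a top abstraction of $Z'$.

So the same edges are permitted from $Z$ and from $Z'$. Hence $Z'=Z_R(v')$, and $v'$ is $R$-settled. ∎

**Lemma 5.3 (Exchange).** *Let $t$ be normalizing, and let $s$ be a needed $R$-safe redex of $t$.*

1. *We have $d_R(t/s)\le d_R(t)-1$, with equality if $s$ is an $R$-redex.*
2. *If $t$ has a safe $R$-reduction of length $m$ to a final term, then $t/s$ has one of length at most $m-1$.*

*Proof.* By Lemma 5.2, every $R$-reduction from $t$ avoids the residuals of $s$. So Lemma 4.6 applies, with $k\ge1$. This gives the inequality in (1), and the equality case is immediate. For (2), the steps of $\rho/s$ contract residuals of $R$-safe redexes, which are $R$-safe by Lemma 5.2. ∎

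### 5.2. Diamond property

The calculus $\lambda_{\mathsf{st+}}$ contracts:

- **(a)** any $\mathsf{st}$-safe $\mathsf{st}$-redex;
- **(b)** if there is none, the last $\mathsf{sn}$-safe $\mathsf{st}$-redex in prefix order;
- **(c)** if there is none either, the last $\mathsf{st}$-redex in prefix order.

These conditions are decidable in time polynomial in the current term.

**Theorem 5.4 (Diamond).** *The normal forms of $\lambda_{\mathsf{st+}}$ are the final terms. If $t$ reduces in one step of $\lambda_{\mathsf{st+}}$ to each of two distinct terms, then these have a common reduct in one further step.*

*Proof.* The first claim follows from clause (c) and Theorem 4.5. Two distinct steps must both come from clause (a). By Lemma 5.2, neither redex is inside the value of the other. Each therefore has a unique residual after the other. This residual is an $\mathsf{st}$-redex by Lemma 4.4 and is $\mathsf{st}$-safe by Lemma 5.2. Lemma 2.2 closes the diagram. ∎

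Consequently, all maximal reductions of $\lambda_{\mathsf{st+}}$ from a normalizing term $t$ have the same length. We denote it by $\ell(t)$. Theorem 4.7 gives $\ell(t)\le N(t)$.

### 5.3. Relative and absolute optimality

**Theorem 5.5 (Minimality).**

1. *If $\lambda_{\mathsf{sn+}}$ reduces $t$ to a final term in $m$ steps, then $\ell(t)\le m=d_{\mathsf{sn}}(t)$.*
2. *If $t$ has a safe $\mathsf{st}$-reduction to a final term, then $\ell(t)=d_{\mathsf{st}}(t)$.*

*Proof.* By Lemma 5.3(1), a safe $R$-reduction to a final term has length $d_R(t)$. This proves (2). With Lemma 5.1, it also gives $m=d_{\mathsf{sn}}(t)$ in (1).

We prove by induction on $m$ that $\ell(t)\le m$ whenever $t$ has a safe $\mathsf{sn}$-reduction of length $m$ to a final term. The case $m=0$ is clear. If $m>0$, then $t$ has an $\mathsf{sn}$-safe $\mathsf{st}$-redex, so clause (c) does not apply. Any redex $s$ chosen by $\lambda_{\mathsf{st+}}$ is therefore $\mathsf{sn}$-safe, and it is needed. Lemma 5.3(2) and the induction hypothesis give $\ell(t/s)\le m-1$. ∎

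The hypothesis of (2) can be guaranteed in advance. A *program* is a term $e[f_p\backslash v_p]\cdots[f_1\backslash v_1]$ with $p\ge0$, where $e$ is pure and the $v_i$ are pure abstractions. Its *global variables* are the $f_i$ and its free variables. It is a *$\lambda I$-program* if the parameter of each abstraction occurs in its body.

A program is *closure-free* if every abstraction belonging to some set $F(x)$ has only global free variables. This is decidable, and it allows functions of any order to be passed as arguments.

**Theorem 5.6 (Absolute optimality).** *Let $t$ be a normalizing program with its canonical marking.*

1. *If $t$ is closure-free, then $\ell(t)=d_{\mathsf{st}}(t)$.*
2. *If $t$ is a $\lambda I$-program, then $d_{\mathsf{st}}(t)=d_{\mathsf c}(t)$.*

*When both conditions hold, every maximal reduction of $\lambda_{\mathsf{st+}}$ is a shortest reduction to a final term in the whole of $\lambda_{\mathsf c}$.*

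*Proof.* (1) The substitutions for the $f_i$ lie under no abstraction. They are never copied, and their contents remain abstractions.

In every reduct, the descendants of the abstractions in the sets $F(x)$ have only global free variables. Indeed, a $\mathsf{dB}$-step adds no free variable to an abstraction. An $\mathsf{lsv}$-step inserts a value, which is itself such a descendant by Lemma 4.1.

Consider a reduct that is not final, and let $r$ be its last $\mathsf{st}$-redex. If $r$ has a value $v$, the nodes of $Z_{\mathsf{st}}(v)$ are $\mathsf{st}$-nodes that come after $r$. None of them is a redex, and in particular none is an occurrence of an $f_i$. So the variables of $Z_{\mathsf{st}}(v)$ that are free in $v$ are free in the whole term, and are structures. Thus $r$ is $\mathsf{st}$-safe.

Clause (a) therefore applies until a final term is reached, and Theorem 5.5(2) concludes.

(2) When all applications are marked, all abstractions of $t$ are strict. So this is the canonical marking. In every reduct, the $\mathsf{st}$-redexes are then exactly the live redexes, and Lemma 2.1 concludes. ∎

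### 5.4. An exponential gain

Let $a$ be a free variable, and define

$$V_0=\lambda x.\lambda k.\,k\,x,\qquad V_{j+1}=\lambda x.\lambda k.\,k\,\big(f_j\,(f_j\,x\,I)\,I\big),$$

$$t_n=(f_n\,a\,I)[f_n\backslash V_n]\cdots[f_0\backslash V_0].$$

The term $t_n$ is a $\lambda I$-program of size $O(n)$. Its normal form is $a$, so the gap below is not caused by a large result.

**Theorem 5.7 (Separation).** *With the canonical marking,*

$$\ell(t_n)=d_{\mathsf c}(t_n)=10n+5,\qquad d_{\mathsf{sn}}(t_n)=N(t_n)=5\,(2^{n+1}-1).$$

*Proof.* Call a node an *alias* of $u$ if a path of $\mathsf{def}$ edges, possibly empty, leads from it to $u$. If $f_j$ is bound to $\lambda x.\lambda k.\,k\,e$, the steps $\mathsf{lsv},\mathsf{dB},\mathsf{dB},\mathsf{lsv},\mathsf{dB}$ perform a *call*:

$$f_j\,u\,I\ \to^5\ z[z\backslash e][k\backslash I][x\backslash u].$$

*The short reduction.* All applications are marked, so all live redexes are $\mathsf{st}$-redexes. Suppose that $f_j$ is bound to $\lambda x.\lambda k.\,k\,e_j$, where $e_j$ is an alias of $x$. This holds initially for $j=0$. Such a value is $\mathsf{st}$-settled, and so is $I$.

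The two calls in $V_{j+1}$ are live. Performing them takes ten safe steps and turns each into an alias of its first argument. The supposition then holds for $j+1$. After $10n$ steps, five more turn the main call into an alias of $a$, and the term is final. Theorems 5.5(2) and 5.6(2) give the first two equalities.

*The long reduction.* Suppose that the root is an alias of a call $f_j\,u\,I$. We claim that $c_j=5(2^{j+1}-1)$ steps on the head path of the root turn this call into an alias of $u$, leaving $u$ and the $V_i$ unchanged.

For $j=0$, one call suffices. For $j+1$, the first five steps make the root an alias of $f_j\,(f_j\,x\,I)\,I$. Apply the induction hypothesis to the outer call and then to the inner one. The total is $5+2c_j=c_{j+1}$.

These are $0$-steps, so $N(t_n)=c_n$. They copy only $I$ and the $V_j$. Each $V_j$ is $\mathsf{sn}$-settled, because the application of $k$ is not a structure and its argument is not reached. The steps are thus safe $\mathsf{sn}$-steps, and Lemma 5.3(1) gives $d_{\mathsf{sn}}(t_n)=c_n$. ∎

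## 6. The limits of minimality

Theorem 5.5(1) assumes that $\lambda_{\mathsf{sn+}}$ reaches a final term. It is remarked in [BLM23, §5.1] that $\lambda_{\mathsf{sn+}}$ and $\lambda_{\mathsf{sn}}$ have the same normal forms. For the rules as printed, this fails.

**Example.** The pure term $(\lambda f.f)\,(\lambda z.(\lambda g.g)\,(\lambda y.z))$ reduces in two $\mathsf{dB}$-steps to

$$f\,[f\backslash\lambda z.\,g[g\backslash\lambda y.z]].$$

The only redexes are $f$ and $g$. The value of $g$ is not $\mathsf{sn}$-settled, because $z$ is not a structure. The value of $f$ is not $\mathsf{sn}$-settled, because it contains the reachable redex $g$. By Lemma 5.1, $\lambda_{\mathsf{sn+}}$ is stuck.

The Abella development of [BLM23] uses a more permissive test, which does not get stuck. We show that no such variant always gives shortest reductions. Similar impossibility results are known for $\beta$-reduction [Bar84, §13.5] and for weak reduction without sharing [Bal13]. Here the obstruction persists although arguments are shared and every available redex is needed.

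**Theorem 6.1 (No minimal restriction).** *There is no decidable restriction of $\lambda_{\mathsf{sn}}$ whose normal forms are the final terms and whose maximal reductions from each normalizing term $t$ have length $d_{\mathsf{sn}}(t)$.*

*Proof.* Write $d=d_{\mathsf{sn}}$. Let $a,b$ be free variables and let $M$ be a closed pure term. Put

$$W=\lambda y.z,\qquad V=\lambda z.\,(g\,a\,g)[g\backslash W],\qquad P=M\,(f\,a)\,b,\qquad t_M=(f\,I\,a\,P)[f\backslash V].$$

The term $t_M$ has exactly two $\mathsf{sn}$-redexes: the first $g$ in $V$, and the first $f$. Call their reducts $t_A$ and $t_B$. Assume that $M$ is $\beta$-equal to $\mathsf{true}=\lambda xy.x$ or to $\mathsf{false}=\lambda xy.y$. Then $t_M$ is normalizing. Put

$$V'=\lambda z.\,(z[y\backslash a]\;g)[g\backslash W],\qquad e=x[x\backslash g][y\backslash a][g\backslash\lambda y.I][z\backslash I]\;a\;P .$$

The term $t_A$ reduces to $e[f\backslash V']$ in six steps:

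1. contract $W\,a$, which gives $V'$;
2. substitute the first $f$;
3. contract $V'\,I$;
4. substitute the $z$ in head position;
5. contract $I[y\backslash a]\;g$;
6. substitute the $z$ in the definition of $g$.

The term $t_B$ reduces to $e[f\backslash V]$ in five steps:

1. contract $V\,I$;
2. substitute the $z$ in the definition of $g$;
3. substitute the first $g$;
4. contract $(\lambda y.I)\,a$;
5. contract $I[y\backslash a]\;g$.

These are $\mathsf{sn}$-steps, and they copy only the $\mathsf{sn}$-settled values $V'$, $I$ and $\lambda y.I$. By Lemma 5.3(1),

$$d(t_A)=6+d(e[f\backslash V']),\qquad d(t_B)=5+d(e[f\backslash V]).$$

*Case $M=_\beta\mathsf{false}$.* The term $e[f\backslash\Omega]$ has the normal form $b$. By Lemma 4.9(2), $d(e[f\backslash V])=d(e[f\backslash V'])$. Hence $d(t_B)<d(t_A)$.

*Case $M=_\beta\mathsf{true}$.* The term $e[f\backslash V]$ reduces to $e[f\backslash V']$ by contracting the first $g$ of $V$, which we call $s$, and then $W\,a$. For every closed $v$, we have $(e[f\backslash v])^\star=_\beta v^\star a$. Applying $\Omega$ to either redex therefore destroys normalization, so both are needed by Lemma 4.9(1).

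Every reduction from $e[f\backslash V]$ avoids the residuals of $s$. To see this, note that $f$ occurs only once, in $f\,a$, under no abstraction. By (G3), $V$ is copied at most once. This copy is applied to $a$, and its substitution $[g\backslash W]$ is never copied again. So the value of any residual of $s$ is $\lambda y.z$, with $z$ bound by an abstraction or by $[z\backslash a]$. Such a value contains no redex.

Lemma 4.6 thus applies to $s$, and Lemma 5.3(1) applies to $W\,a$. Together they give $d(e[f\backslash V])\ge d(e[f\backslash V'])+2$. Hence $d(t_A)<d(t_B)$.

A restriction as in the statement must therefore allow the step $t_M\to t_A$ when $M=_\beta\mathsf{true}$, and forbid it when $M=_\beta\mathsf{false}$. By Scott's theorem, no decidable set of terms contains all closed terms equal to $\mathsf{true}$ and none equal to $\mathsf{false}$ [Bar84, §6.6]. ∎

## 7. Conclusion

One additional rule, which enters the argument of a marked application, answers the question of [BLM23]. It preserves neededness and strong normalization, and it can shorten reductions exponentially. By Theorem 4.8, no criterion within $\lambda_{\mathsf c}$ can gain more than an exponential. On closure-free $\lambda I$-programs, no criterion can save even one more step.

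On arbitrary terms we do not claim that $\lambda_{\mathsf{st+}}$ is minimal. Theorem 6.1 rules this out already for the empty marking. It remains open whether a simple strategy can always stay within a polynomial of $d_{\mathsf c}$.

Like [BLM23], we count reduction steps and not running time. A value reduced before substitution can be much larger than the initial term, as happens with the chains of aliases in Theorem 5.7. Turning the saving in steps into a saving in time requires a compact representation of such values.
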